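\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Hypoelliptic heat kernels as Gaussian mixtures]{Hypoelliptic heat kernels on infinite-dimensional Heisenberg groups as Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Driver, Eldredge and Melcher: the hypoelliptic heat kernel measure on an infinite-dimensional Heisenberg-like group has a strictly positive density, is quasi-invariant under the Cameron--Martin subgroup, and has Malliavin smooth logarithmic derivatives. Folding the Brownian path at its midpoint makes the stochastic area a bilinear function of two independent Brownian motions. Conditioning on one of them gives the known formula for the density. Conditioning on the other exhibits the measure as a mixture of Gaussian measures, so that only a finite-dimensional Gaussian density has to be differentiated.
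\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Driver and Gordina \cite{DG} introduced Heisenberg-like groups modeled on an abstract Wiener space and studied their elliptic heat kernel measures, whose smoothness was later established by Dobbs and Melcher \cite{DM}. In the hypoelliptic case, Baudoin, Gordina and Melcher \cite{BGM} deduced quasi-invariance from curvature-dimension inequalities; Baudoin and Eldredge \cite{BE} give a variant based on transportation inequalities. Driver, Eldredge and Melcher \cite{DEM} went further, obtaining a formula for the density and integration by parts formulae of all orders. To our knowledge theirs has remained the only proof of the full statement.

The purpose of this paper is to give a simpler one. The formula of \cite{DEM} is a conditional expectation of a Gaussian density whose covariance depends on the path being conditioned. Translating the endpoint moves the covariance, and this causes most of the work there. We use instead a formula in which the covariance is independent of the endpoint, and the endpoint enters only through the mean, linearly.

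\subsection{Heat kernel measures on finite-dimensional Lie groups}

On a step-two group the heat kernel is the joint density of a Brownian endpoint and its stochastic areas. Its Fourier transform in the areas goes back to L\'evy \cite{Levy} and Gaveau \cite{Gaveau}. Yor \cite{Yor} derived the planar formula by showing that the area is conditionally Gaussian. The extension of his identity to arbitrary skew forms is the starting point of \cite{DEM}.

Conditional Gaussianity can also be read from series for the area, and is used in this way in simulation, for instance by Wiktorsson \cite{Wik}. In the Legendre expansion \cite{Kuz,FH}, each term of the area pairs an even coefficient of the path with an odd one. Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} exploit the resulting linearity in selected coefficients to construct couplings and a Bismut formula on free step-two Carnot groups. Theirs is the closest method to ours that we know; see also Wang \cite{Wang} for derivative formulae obtained by Malliavin calculus. Our two Brownian motions carry the even and the odd Legendre coefficients, so the bilinearity in Proposition \ref{p.fold} is implicit in that expansion. We prove it directly, without series.

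\subsection{Heat kernel measures on infinite-dimensional Heisenberg-like groups}

Let $(W,H,\mu)$ be a real abstract Wiener space, $B$ a standard $W$-valued Brownian motion, and $\mu_t$ the law of $B_t$. The inner product and norm of $H$ are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$; for operators, $\|\cdot\|$ is the operator norm. Let $C$ be a Euclidean space with orthonormal basis $\lambda_1,\dots,\lambda_d$. Let $\omega:H\times H\to C$ be a skew-symmetric Hilbert--Schmidt bilinear form whose range spans $C$. The relation
\[
\langle\Omega_\lambda h,k\rangle=\omega(h,k)\cdot\lambda
\]
defines skew-adjoint Hilbert--Schmidt operators $\Omega_\lambda$ on $H$. They depend linearly on $\lambda\in C$, and $\Omega_\lambda\neq0$ for $\lambda\neq0$.

If $\omega$ extends continuously to $W\times W$, then $G=W\times C$ is a group under
\begin{equation}\label{e.law}
(x,c)\cdot(h,z)=\big(x+h,\;c+z+\tfrac12\omega(x,h)\big),\qquad g^{-1}=-g .
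\end{equation}
As in \cite{DEM}, we do not assume such an extension; Section \ref{s.meas} explains how to read the formulae without it. The \textbf{Cameron--Martin subgroup} is $G_{CM}=H\times C$, which we identify with its Lie algebra.

\begin{definition}
For $T>0$, the \textbf{hypoelliptic heat kernel measure} $\nu_T$ is the law of
\[
g_T=(B_T,Z_T),\qquad Z_T=\frac12\int_0^T\omega(B_t,dB_t).
\]
Here $\lambda\cdot\int\omega(\Phi_t,dB_t)$ means the It\^o integral $\int\langle\Omega_\lambda\Phi_t,dB_t\rangle$. The reference measure is $m_T(dx,dc)=\mu_T(dx)\,dc$, and $L^{\infty-}=\bigcap_{p<\infty}L^p$.
\end{definition}

\begin{definition}
A Borel function on $G$ is \textbf{smooth} if it is $C^\infty$ on each finite-dimensional affine subspace parallel to a subspace of $H\times C$. For $X=(h,z)\in G_{CM}$, let $\partial_X$ be the ordinary directional derivative, and put
\[
\tilde XF(g)=\frac{d}{ds}\Big|_0F(g\cdot sX),\qquad \hat XF(g)=\frac{d}{ds}\Big|_0F(sX\cdot g)
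\]
whenever these exist. Let $\cA$ be the algebra of \textbf{Malliavin smooth} functions, meaning smooth $f$ with $\partial_{X_1}\cdots\partial_{X_n}f\in L^{\infty-}(\nu_T)$ for all $n\ge0$ and all $X_i\in G_{CM}$.
\end{definition}

On smooth functions,
\begin{equation}\label{e.fields}
\tilde X=\partial_X+\frac12\sum_{j=1}^d\big(\omega(x,h)\cdot\lambda_j\big)\,\partial_{(0,\lambda_j)},
\end{equation}
and $\hat X$ is the same with the opposite sign before the sum. The functions $\langle k,x\rangle$, $k\in H$, are Gaussian under $\nu_T$ and have constant derivatives, so they lie in $\cA$. The coefficients in \eqref{e.fields} are of this form. Hence $\tilde X$ and $\hat X$ preserve $\cA$, and either family could replace the $\partial_X$ in its definition.

\subsection{Summary of results}

\begin{notation}
For a positive definite $Q$ on $C$, let
\[
\phi_Q(c)=\det(2\pi Q)^{-1/2}\exp\big(-\tfrac12Q^{-1}c\cdot c\big).
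\]
For a $W$-valued Brownian motion $V$, put $\bar V=\frac1T\int_0^TV_t\,dt$ and define symmetric random matrices by
\[
\rho(V)\lambda\cdot\lambda=\frac14\int_0^T\|\Omega_\lambda V_t\|^2dt,\qquad
\sigma(V)\lambda\cdot\lambda=\frac14\int_0^T\|\Omega_\lambda(V_t-\bar V)\|^2dt .
\]
Subtracting the mean lowers an $L^2$ norm, so $\sigma(V)\le\rho(V)$. We abbreviate $\rho=\rho(B)$, $\sigma=\sigma(V)$ and $Y=V_T-\bar V$; the law of $Y$ is $\mu_{T/3}$. Finally,
\[
J_h(x)=\exp\Big(\frac1T\langle h,x\rangle-\frac1{2T}\|h\|^2\Big).
\]
\end{notation}

The following theorem collects the main results of \cite[Sections 4 and 6--8]{DEM}, with \eqref{e.new} added.

\begin{theorem}\label{t.main}
Fix $T>0$.
\begin{enumerate}
\item \emph{Density.} Almost surely $\rho$ and $\sigma$ are positive definite. The function
\begin{equation}\label{e.new}
\gamma(x,c)=\E\Big[\phi_\sigma\big(c-\tfrac12\omega(x,Y)\big)\Big]
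\end{equation}
is smooth, strictly positive and even, and $\nu_T=\gamma\,m_T$. For each $c\in C$,
\begin{equation}\label{e.old}
\gamma(B_T,c)=\E\big[\phi_\rho(c)\mid B_T\big]\quad\text{a.s.}
\end{equation}

\item \emph{Integrability.} There is $\varepsilon>0$, independent of $T$, such that
\[
\E\exp\Big(\frac{\varepsilon}{T}\big(\|B_T\|_W^2+|Z_T|\big)\Big)<\infty .
\]

\item \emph{Quasi-invariance.} For $X=(h,z)\in G_{CM}$, the laws of $g_T\cdot X$ and $X\cdot g_T$ are equivalent to $\nu_T$. Their densities at $g=(x,c)$ are respectively
\[
J_h(x)\frac{\gamma(g\cdot X^{-1})}{\gamma(g)}\qquad\text{and}\qquad J_h(x)\frac{\gamma(X^{-1}\cdot g)}{\gamma(g)} .
\]

\item \emph{Smoothness.} For $X=(h,z)\in G_{CM}$, the function
\[
\psi^X=\tfrac1T\langle h,x\rangle-\tilde X\log\gamma
\]
belongs to $\cA$. Put $\tilde X^*=-\tilde X+\psi^X$. If $F_1,F_2$ are Borel, $\tilde XF_1,\tilde XF_2$ exist everywhere, and these four functions lie in $L^{\infty-}(\nu_T)$, then
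\begin{equation}\label{e.ibp}
\int(\tilde XF_1)F_2\,d\nu_T=\int F_1\,\tilde X^*F_2\,d\nu_T .
\end{equation}
For $X_1,\dots,X_n\in G_{CM}$, the function $\psi=\tilde X_n^*\cdots\tilde X_1^*1$ belongs to $\cA$, and
\begin{align}
\E[(\tilde X_1\cdots\tilde X_nF)(g_T)]&=\E[F(g_T)\,\psi(g_T)],\label{e.left}\\
\E[(\hat X_1\cdots\hat X_nF)(g_T)]&=(-1)^n\,\E[F(g_T)\,\psi(g_T^{-1})].\label{e.right}
\end{align}
Each identity holds for Borel $F\in L^{\infty-}(\nu_T)$ whose successive derivatives on its left side exist everywhere and lie in $L^{\infty-}(\nu_T)$.
\end{enumerate}
\end{theorem}

By (2), functions bounded by a polynomial in $\|x\|_W+|c|$ lie in $L^{\infty-}(\nu_T)$. Thus (4) covers the test functions of \cite{DEM}.

The proof in \cite{DEM} has three main steps, and each is replaced here by a shorter one.
\begin{itemize}
\item Yor's identity is obtained there from Bessel processes and the normal form of a skew matrix, or from commuting generators. Here it comes from regrouping a finite sum (Section \ref{s.fold}).
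\item The inverse covariance is bounded there uniformly along a family of shifted paths, using small ball estimates, large deviations for Wiener chaos and a covering argument. Here one unshifted matrix is estimated by Bessel's inequality (Section \ref{s.est}).
\item Smoothness is proved there by differentiating inverses and determinants on path space. Here we differentiate a Gaussian density in its mean and apply Jensen's inequality (Section \ref{s.smooth}).
\end{itemize}

Besides basic It\^o calculus, we use two classical facts \cite{Bog}. The Cameron--Martin theorem says that $\int f(x+h)\,\mu_T(dx)=\int fJ_h\,d\mu_T$ for $h\in H$ and Borel $f\geq0$. Fernique's theorem says that a centered Gaussian vector $\Xi$ in a separable Banach space satisfies $\E e^{\varepsilon\|\Xi\|^2}<\infty$ for some $\varepsilon>0$.

\subsection{Measurable group actions}\label{s.meas}

Choose an orthonormal basis $\{e_i\}$ of $H$ such that each $\langle e_i,\cdot\rangle$ extends continuously to $W$, and let $P_nx=\sum_{i\le n}\langle e_i,x\rangle e_i$. For a Hilbert--Schmidt operator $A$ from $H$ to a Hilbert space, set $Ax=\lim_nAP_nx$. The limit exists on a Borel linear subspace containing $H$. Under $\mu_s$ it is a sum of independent centered Gaussian vectors, which converges almost surely and in $L^2$, with $\int\|Ax\|^2d\mu_s=s\|A\|_{HS}^2$. This defines $\langle h,x\rangle$ and $\Omega_\lambda x$.

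Let $W_0$ be the common domain of $\Omega_{\lambda_1},\dots,\Omega_{\lambda_d}$. For $x\in W_0$ put
\[
\omega(x,y)\cdot\lambda=\langle\Omega_\lambda x,y\rangle .
\]
This is jointly Borel, and bilinear where defined. For each $x\in W_0$ it is defined for all $y\in H$ and for $\mu_s$-almost all $y$. Also $\omega(h,x)=-\omega(x,h)$ for $h\in H$. So \eqref{e.law} gives left and right actions of $G_{CM}$ on $W_0\times C$, and from now on $G$ denotes this set of full measure. When finitely many functionals $\langle h,\cdot\rangle$ occur in a formula, we shrink $W_0$ to lie in their domains. If $\omega$ is continuous on $W\times W$, these extensions agree with it almost everywhere, and one may use the continuous form on all of $W$ instead.

\section{Quadratic Brownian integrals}\label{s.fold}

Run $B$ in both directions from time $T/2$. For $0\le t\le T$, put
\[
B_t^+=B_{(T+t)/2}-B_{T/2},\qquad B^-_t=B_{T/2}-B_{(T-t)/2},
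\]
and let $U=B^++B^-$ and $V=B^+-B^-$. The processes $B^\pm$ are independent Brownian motions at half speed. Hence $U$ and $V$ are independent standard Brownian motions, and $U_T=B_T$. From now on $\sigma$ and $Y$ are built from this $V$.

\begin{proposition}[Folding]\label{p.fold}
Almost surely,
\begin{equation}\label{e.fold}
2Z_T=\int_0^T\omega(U_t,dV_t)=\omega(U_T,Y)+\int_0^T\omega(V_t-\bar V,dU_t).
\end{equation}
In the last integral the whole path $V$, which is independent of $U$, is included in the initial $\sigma$-field.
\end{proposition}

\begin{proof}
By It\^o's isometry and independence, each of the four terms is linear in $\omega$ with $L^2$ norm at most $T\|\omega\|_{HS}$. Since $\omega(P_n\cdot,P_n\cdot)\to\omega$ in Hilbert--Schmidt norm, we may assume that $W$ is finite-dimensional.

Cut $[0,T]$ into $2n$ equal intervals, and label the increments of $B$ chronologically as $\Delta_{-n},\dots,\Delta_{-1},\Delta_1,\dots,\Delta_n$. The increments of $U$ and $V$ over $[(k-1)T/n,kT/n]$ are
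\[
a_k=\Delta_k+\Delta_{-k},\qquad b_k=\Delta_k-\Delta_{-k}.
\]
Put $s_k=a_1+\dots+a_{k-1}$. Grouping the pairs $i<j$ according to $k=\max(|i|,|j|)$ and using skew-symmetry gives
\begin{align*}
\sum_{i<j}\omega(\Delta_i,\Delta_j)
&=\sum_{k=1}^n\big[\omega(\Delta_{-k},s_k)+\omega(s_k,\Delta_k)+\omega(\Delta_{-k},\Delta_k)\big]\\
&=\sum_{k=1}^n\omega(s_k,b_k)+\frac12\sum_{k=1}^n\omega(a_k,b_k).
\end{align*}
The left side is an It\^o sum for $2Z_T$, and $\sum_k\omega(s_k,b_k)$ is one for $\int\omega(U,dV)$. The last sum has second moment $T^2\|\omega\|_{HS}^2/n$. Letting $n\to\infty$ proves the first equality.

Since $U$ and $V$ have zero covariation, the product rule gives
\[
\int_0^T\omega(U_t,dV_t)=\omega(U_T,V_T)+\int_0^T\omega(V_t,dU_t).
\]
Write $V_t=(V_t-\bar V)+\bar V$ in the last integral to obtain the second equality.
\end{proof}

\section{Heisenberg heat kernels}\label{s.kernel}

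We use here that $\sigma$ is almost surely invertible, with $\|\sigma^{-1}\|\in L^{\infty-}$. This is Proposition \ref{p.neg}, whose proof is independent of the present section. Since $\rho\ge\sigma(B)$, the same holds for $\rho$. The smoothness of $\gamma$ is left to Proposition \ref{p.der}.

\begin{proof}[Proof of Theorem \ref{t.main}(1)]
First condition on $V$. Then
\[
N=\frac12\int_0^T\omega(V_t-\bar V,dU_t)
\]
is a Wiener integral against $U$. So $(U_T,N)$ is centered Gaussian, and $N$ has covariance $\sigma$. For $h\in H$, the covariance of $N\cdot\lambda$ with $\langle h,U_T\rangle$ is
\[
\frac12\int_0^T\langle\Omega_\lambda(V_t-\bar V),h\rangle\,dt=0 .
\]
Thus $(U_T,N)$ has conditional law $\mu_T(dx)\,\phi_\sigma(c)\,dc$. By \eqref{e.fold}, $g_T=(U_T,\frac12\omega(U_T,Y)+N)$, which therefore has conditional law
\begin{equation}\label{e.cond}
\phi_\sigma\big(c-\tfrac12\omega(x,Y)\big)\,m_T(dx,dc).
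\end{equation}
Averaging over $V$ gives $\nu_T=\gamma\,m_T$. The integrand in \eqref{e.new} is positive, even in $(x,c)$, and at most $\|\sigma^{-1}\|^{d/2}$. So $\gamma$ is positive, even and bounded.

Now condition on $U$ instead. By the first equality in \eqref{e.fold}, $Z_T$ is then a Wiener integral against $V$ with covariance $\rho(U)$. Since $U$ is distributed as $B$,
\begin{equation}\label{e.yor}
(B_T,Z_T)\overset{d}{=}(B_T,\rho^{1/2}\xi),
\end{equation}
where $\xi$ is a standard Gaussian vector in $C$ independent of $B$. Consequently, for bounded Borel $f$ on $W$, the functions
\[
c\mapsto\E[f(B_T)\gamma(B_T,c)]\qquad\text{and}\qquad c\mapsto\E[f(B_T)\phi_\rho(c)]
\]
are both densities of the signed measure $S\mapsto\E[f(B_T)1_S(Z_T)]$ on $C$. Both are continuous by dominated convergence, so they agree everywhere. This is \eqref{e.old}.
\end{proof}

\begin{remark}
The Fourier transform of \eqref{e.yor} is the identity of Yor \cite{Yor} in the general form of \cite{DEM}:
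\[
\E\big[f(B_T)e^{i\lambda\cdot Z_T}\big]=\E\big[f(B_T)e^{-\rho\lambda\cdot\lambda/2}\big].
\]
\end{remark}

\section{Estimates on $\sigma$}\label{s.est}

Note first that $4\tr\rho=\sum_j\int_0^T\|\Omega_{\lambda_j}B_t\|^2dt$ is the squared norm of a centered Gaussian vector in $L^2([0,T];H^d)$. By Fernique's theorem it has an exponential moment. As $\sigma\le\rho(V)$, it follows that $\det\sigma\in L^{\infty-}$. For the inverse we use the familiar passage from decay of a Laplace transform to negative moments.

\begin{proposition}\label{p.neg}
Almost surely $\sigma$ is invertible, and $\|\sigma^{-1}\|\in L^{\infty-}$.
\end{proposition}

\begin{proof}
By compactness, $\kappa=\frac12\min_{|\lambda|=1}\|\Omega_\lambda\|$ is positive. Given $\lambda\neq0$, choose a unit vector $k\in H$ with $\|\Omega_\lambda k\|\ge\kappa|\lambda|$. Then $\langle\Omega_\lambda V_t,k\rangle=\|\Omega_\lambda k\|\beta_t$ for a standard real Brownian motion $\beta$, so
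\[
4\,\sigma\lambda\cdot\lambda\ge\kappa^2|\lambda|^2\int_0^T(\beta_t-\bar\beta)^2dt .
\]
The functions $\sqrt{2/T}\cos(j\pi t/T)$, $j\ge1$, are orthonormal with mean zero. Integrating by parts, the coefficients of $\beta-\bar\beta$ along them are $-T\xi_j/(j\pi)$, where
\[
\xi_j=\sqrt{2/T}\int_0^T\sin(j\pi t/T)\,d\beta_t
\]
are independent standard normal variables. For each $n$, Bessel's inequality gives $\sigma\lambda\cdot\lambda\ge\delta_n|\lambda|^2(\xi_1^2+\dots+\xi_n^2)$ with $\delta_n=(\kappa T/(2\pi n))^2$. Hence
\[
\E e^{-\sigma\lambda\cdot\lambda/2}\le(1+\delta_n|\lambda|^2)^{-n/2}.
\]
Taking $n>p+d$ shows that, for every $p\ge0$,
\[
I_p=\int_C|\lambda|^pe^{-\sigma\lambda\cdot\lambda/2}\,d\lambda
\]
has finite expectation. In particular $\sigma$ is almost surely invertible, since $I_0=\infty$ when $\sigma$ is singular.

Substitute $\lambda=\sigma^{-1/2}u$. We have $|\sigma^{-1/2}u|\ge\|\sigma^{-1}\|^{1/2}|u\cdot u_0|$, where $u_0$ is a unit eigenvector for the least eigenvalue of $\sigma$. Thus
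\[
\|\sigma^{-1}\|^{p/2}\le K\,I_p\,(\det\sigma)^{1/2}
\]
with $K$ depending only on $p$ and $d$. The right side is a product of two integrable variables, so $\E\|\sigma^{-1}\|^{p/4}<\infty$ by Cauchy--Schwarz.
\end{proof}

\section{A Fernique-type theorem}

\begin{proof}[Proof of Theorem \ref{t.main}(2)]
Since $(B_T,Z_T)\overset{d}{=}(\sqrt T B_1,TZ_1)$, we may take $T=1$. By \eqref{e.yor}, $\|B_1\|_W^2+|Z_1|$ has the law of
\[
\|B_1\|_W^2+|\rho^{1/2}\xi|\le\|B_1\|_W^2+\tr\rho+|\xi|^2 .
\]
Each term on the right is the squared norm of a centered Gaussian vector. Apply Fernique's theorem and H\"older's inequality.
\end{proof}

\section{Quasi-invariance of the heat kernel measure}

Let $X=(h,z)\in G_{CM}$. For Borel $f\ge0$,
\begin{equation}\label{e.cm}
\int f(g\cdot X)\,m_T(dg)=\int f(X\cdot g)\,m_T(dg)=\int f(g)J_h(x)\,m_T(dg).
\end{equation}
Indeed, integrating first in $c$ removes the shift $z\pm\frac12\omega(x,h)$, and what remains is the Cameron--Martin theorem.

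\begin{proof}[Proof of Theorem \ref{t.main}(3)]
For Borel $F\ge0$, apply \eqref{e.cm} to $f(g)=F(g)\gamma(g\cdot X^{-1})$ to get
\[
\E F(g_T\cdot X)=\int F(g)\,J_h(x)\,\gamma(g\cdot X^{-1})\,m_T(dg).
\]
Since $\gamma>0$, this gives the first density, which is strictly positive. For the second take $f(g)=F(g)\gamma(X^{-1}\cdot g)$.
\end{proof}

\section{Smoothness of the heat kernel measure}\label{s.smooth}

In \eqref{e.new}, moving $(x,c)$ only translates the argument of $\phi_\sigma$. The required bounds then follow as in the usual proof that Fisher information is convex under mixtures.

\begin{proposition}\label{p.der}
The function $\gamma$ is smooth. For $X_1,\dots,X_n\in G_{CM}$ and $1\le p<\infty$,
\[
\sup_{x\in W_0}\int_C\left|\frac{\partial_{X_1}\cdots\partial_{X_n}\gamma}{\gamma}(x,c)\right|^p\gamma(x,c)\,dc<\infty .
\]
In particular, $(\partial_{X_1}\cdots\partial_{X_n}\gamma)/\gamma\in L^{\infty-}(\nu_T)$.
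\end{proposition}

\begin{proof}
Fix $(x,c)$ and write $X_i=(h_i,z_i)$. Put
\[
w=c-\tfrac12\omega(x,Y),\qquad v_i=z_i-\tfrac12\omega(h_i,Y),\qquad R=\prod_{i=1}^n|\sigma^{-1/2}v_i| .
\]
The $v_i$ are Gaussian, so $R\in L^{\infty-}$ by Proposition \ref{p.neg}. Note that $R$ does not depend on $(x,c)$. For $s\in\mathbb R^n$,
\[
\gamma\Big((x,c)+\sum_is_iX_i\Big)=\E\,\phi_\sigma\Big(w+\sum_is_iv_i\Big).
\]
Since $\phi_\sigma(u)=(\det\sigma)^{-1/2}\phi_I(\sigma^{-1/2}u)$, for all $u\in C$ we have
\begin{equation}\label{e.herm}
|\partial_{v_1}\cdots\partial_{v_n}\phi_\sigma(u)|\le KR\,(1+|\sigma^{-1/2}u|)^n\phi_\sigma(u)\le K'R\,\|\sigma^{-1}\|^{d/2},
\end{equation}
where $K,K'$ depend only on $n$ and $d$. The last bound is integrable and independent of $u$, and such a bound holds for derivatives of every order. We may therefore differentiate under the expectation. Thus $\gamma$ is smooth and
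\[
\partial_{X_1}\cdots\partial_{X_n}\gamma(x,c)=\E\big[\partial_{v_1}\cdots\partial_{v_n}\phi_\sigma(w)\big].
\]

Use the first inequality in \eqref{e.herm}, followed by Jensen's inequality for the probability measure $\phi_\sigma(w)\,d\mathbb P/\gamma(x,c)$:
\[
\left|\frac{\partial_{X_1}\cdots\partial_{X_n}\gamma}{\gamma}\right|^p\gamma
\le K^p\,\E\big[R^p(1+|\sigma^{-1/2}w|)^{np}\phi_\sigma(w)\big].
\]
Integrate in $c$, substituting $u=\sigma^{-1/2}w$ inside the expectation. The right side becomes
\[
K^p\,\E[R^p]\int_C(1+|u|)^{np}\phi_I(u)\,du,
\]
which is finite and independent of $x$.
\end{proof}

It remains to differentiate \eqref{e.cm}.

\begin{lemma}\label{l.ibp}
Let $X=(h,z)\in G_{CM}$, and let $f$ be a Borel function for which $\tilde Xf$ exists everywhere. Put $Df=\tilde Xf-\frac1T\langle h,x\rangle f$. If $f$ and $Df$ are in $L^1(m_T)$, then $\int Df\,dm_T=0$.
\end{lemma}

\begin{proof}
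Let
\[
S_sf(g)=(f/J_{sh})(g\cdot sX)=f(g\cdot sX)\,J_{-sh}(x).
\]
By \eqref{e.cm}, $S_s$ preserves $m_T$-integrals and $L^1(m_T)$ norms. The product rule gives $\frac{d}{ds}S_sf(g)=S_sDf(g)$ for every $s$. By Tonelli's theorem this derivative is integrable on $[0,1]$ for almost every $g$. An everywhere differentiable function with integrable derivative is the integral of that derivative \cite[Theorem 7.21]{Rudin}, so
\[
S_1f-f=\int_0^1S_sDf\,ds\qquad m_T\text{-a.e.}
\]
Integrating against $m_T$ gives $0=\int Df\,dm_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(4)]
Every derivative of $\log\gamma$ of positive order is a polynomial in the ratios of Proposition \ref{p.der}. Hence $\partial_X\log\gamma\in\cA$ for every $X$. By \eqref{e.fields}, $\psi^X\in\cA$, and so $\tilde X^*$ preserves $\cA$. In particular $\psi\in\cA$.

For $f=F_1F_2\gamma$ we have
\[
Df=\big[(\tilde XF_1)F_2-F_1\tilde X^*F_2\big]\gamma .
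\]
Both $f$ and $Df$ are in $L^1(m_T)$ by H\"older's inequality, so Lemma \ref{l.ibp} gives \eqref{e.ibp}. To obtain \eqref{e.left}, apply \eqref{e.ibp} for $j=1,\dots,n$ with
\[
X=X_j,\qquad F_1=\tilde X_{j+1}\cdots\tilde X_nF,\qquad F_2=\tilde X_{j-1}^*\cdots\tilde X_1^*1 .
\]
Finally let $\iota F(g)=F(g^{-1})$. Then $\hat X=-\iota\tilde X\iota$, and $\iota$ preserves $\nu_T$-integrals because $\gamma$ and $m_T$ are even. So \eqref{e.right} is \eqref{e.left} applied to $\iota F$.
\end{proof}

\begin{remark}
As in \cite{DEM}, Malliavin smoothness was defined through directional derivatives, but the proof also controls Hilbert--Schmidt norms. We have $v_i=LX_i$, where $L(h,z)=z-\frac12\omega(h,Y)$ is a random operator from $H\times C$ to $C$ with $\|L\|\in L^{\infty-}$. Taking $R=\|\sigma^{-1/2}L\|^n$ in the proof of Proposition \ref{p.der} bounds the Hilbert--Schmidt norm of the whole $n$-linear form $(X_1,\dots,X_n)\mapsto(\partial_{X_1}\cdots\partial_{X_n}\gamma)/\gamma$ in every $L^p(\nu_T)$.
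\end{remark}

\section{Conclusion}

The proof rests on \eqref{e.cond}, which has a simple meaning when $G$ is a group. Conjugation by $(-Y/2,0)$ sends $(x,c)$ to $(x,c+\frac12\omega(x,Y))$. Thus $\nu_T$ is an average of conjugates of the product Gaussian measures $\mu_T\otimes N(0,\sigma)$. Each of these has Cameron--Martin space $H\times C$, and the moments of $\sigma^{-1}$ allow their smoothness to pass to the average.

The argument needs step two for the bilinearity in \eqref{e.fold}, and $\dim C<\infty$ for Proposition \ref{p.neg}. We have not reproved the $L^p(\nu_T)$ bounds of \cite{BGM} for the densities in Theorem \ref{t.main}(3), which are not part of the theorem of \cite{DEM}. It would be interesting to derive them from \eqref{e.new} as well.

\end{document}
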